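\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Rebates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Whitmeyer2026} shows that when labels are earned by costly actions, pooling a short interval of the lowest types is better than certifying every type. I give a short proof that computes the cost of neither policy. Take any action schedule that separates all types, make the pooled label free, and lower every other requirement by the same amount. One chain of inequalities verifies incentives, and one incentive constraint shows that this rebate is of first order. The argument also covers general receiver payoffs and tournaments.
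\end{abstract}

\section{Introduction}\label{sec:intro}

A school gives all of its weakest students the same grade. Employers learn slightly less. The lowest grade is now worth slightly more, so less work is needed to keep its holders from reaching for the next one. Every higher standard can then fall by the same amount. The whole class works less.

The main theorem of \citet[Theorem 4.1]{Whitmeyer2026} says that this trade raises welfare whenever the pool is small enough. His proof rests on a formula for the least cost of an arbitrary monotone classification. To obtain it, he constructs an action schedule as a Stieltjes integral, shows by a limit over partitions that no schedule is cheaper, and exchanges the order of integration (his Propositions 2.3 and 3.1). He then evaluates the formula at the two policies and estimates the difference.

I bound the difference directly. Suppose the pool is \([0,\eps]\). Under full certification, type \(\eps\) must do enough to deter type \(0\). Under pooling, she need only pay for her advantage over the pool's average, which is about half her advantage over type \(0\). The difference can be refunded to every type above her, since a common refund does not affect comparisons among their labels. Nearly everyone therefore saves an amount of order \(\eps\). The receiver, meanwhile, loses a vanishing amount on a mass \(\eps\) of types. Proposition~\ref{prop:rebate} and Theorem~\ref{thm:main} turn this paragraph into a proof. Because the refund can be applied to \textit{any} separating schedule, there is no need to find the cheapest one, or to use a cost formula or an envelope theorem.

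The ingredients have a history. The model, the theorem, and the observation that the saving comes from the types above the pool are Whitmeyer's.\footnote{So are the entry action used below and the continuity bound on the receiver's loss; see his Section 4 and the proof of his Proposition 5.1. The least-cost schedule he displays after his theorem is what my construction returns when applied to the least-cost separating schedule.} Single crossing and the separating schedule are standard in signaling;\footnote{See \citet{Spence1973} and \citet{Riley1979}. Cost formulas of the kind I avoid are relatives of the payment identity of \citet{Myerson1981}, a link that \citet{FrankelKartik2026} spell out for separating equilibria. That a common shift in payments preserves incentives is equally standard.} separation of a continuum of types has long been known to be vulnerable to a pool at the bottom;\footnote{The point goes back at least to \citet{Riley1979}, in competitive screening. \citet{CaiRileyYe2006} study deviations by pools of nearby types.} and pooling has been studied as a way to manage effort in grading and admissions.\footnote{See \citet{OnuchicRay2023} and \citet{KrishnaEtAl2025}. The latter find a Pareto improvement from pooling the lowest performers in an estimated contest.} What I add is the direct comparison. I do not revisit Whitmeyer's conditions for lower censorship or finitely many categories to be optimal, where he makes further use of his formula.

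\smallskip

\noindent\textbf{Roadmap.} \S\ref{sec:model} recalls the model. \S\ref{sec:rebate} constructs the rebate, and \S\ref{sec:main} deduces the theorem. \S\ref{sec:posterior} and \S\ref{sec:tournaments} give the two extensions. All proofs are in Appendix~\ref{app:proofs}, whose first three subsections contain the entire proof of the theorem.

\section{The Environment}\label{sec:model}

A sender's \textit{type} \(q\) is uniform on \([0,1]\), and her \textit{quality} is \(x(q)\). She earns a label by taking an action \(a\ge0\). If the label carries posterior mean quality \(m\), she gets \(b(m)-aS(x(q))\) and a receiver gets \(r(m)\). Write \(s(q)\coloneqq S(x(q))\). I maintain the following conditions, which are implied by Assumption 2.1 of \citet{Whitmeyer2026}.

\begin{assumption}\label{ass:main}
The functions \(x\) and \(b\) are \(C^1\) and strictly increasing, \(S\) is continuous, positive, and nonincreasing, and \(r\) is continuous.
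\end{assumption}

Let \(P(q)\) be the prize attached to type \(q\)'s label. A measurable schedule \(z\colon[0,1]\to[0,\infty)\) \textit{implements} \(P\) if
\[
P(q)-z(q)s(q)\ \ge\ P(t)-z(t)s(q) \tag{IC}\label{eq:IC}
\]
for almost every pair \((q,t)\). The cost of \(P\) is
\[
\C(P)\coloneqq\inf\left\{\int_0^1z(q)s(q)\,dq\ :\ z\text{ implements }P\right\}.
\]
A classification that gives type \(q\) the posterior mean \(M(q)\) has implementation cost \(K(M)\coloneqq\C(b\circ M)\) and receiver value \(R(M)\coloneqq\int_0^1r(M(q))\,dq\). Welfare is \(R-K\).

\subsection{Preliminaries}

Two routine facts come first: separation is feasible, and the exceptional pairs in \eqref{eq:IC} can be removed.

\begin{lemma}\label{lem:prelim}
Let \(B\colon[0,1]\to\mathbb R\) be \(C^1\) and nondecreasing. Then \(\C(B)<\infty\), and every schedule implementing \(B\) agrees a.e.\ with one that satisfies \eqref{eq:IC} at every pair.
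\end{lemma}

\section{The Rebate}\label{sec:rebate}

Start with prizes \(B\) and a schedule \(z\) that satisfies \eqref{eq:IC} at every pair. Replace the labels of the types in \([0,\eps]\) by a free default with prize \(\beta\le B(\eps)\). Type \(\eps\) is indifferent between the default and her old label if that label requires the \textit{entry action} \((B(\eps)-\beta)/s(\eps)\). It used to require \(z(\eps)\). Call the difference
\begin{equation}\label{eq:d}
d\coloneqq z(\eps)-\frac{B(\eps)-\beta}{s(\eps)}
\end{equation}
the \textit{rebate}, and subtract it from the requirement of every type above \(\eps\).

By single crossing, lower types take the default and higher types keep their labels. Moreover, \(z(\eps)\) was large enough to deter type \(0\), which gives a lower bound on \(d\) that does not depend on \(z\).

\begin{proposition}\label{prop:rebate}
Let \(B\) be \(C^1\) and nondecreasing, let \(\eps\in(0,1)\), and let \(\beta\le B(\eps)\). Let \(B^\eps\) equal \(\beta\) on \([0,\eps]\) and \(B\) on \((\eps,1]\). Then
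\[
\C(B)-\C(B^\eps)\ \ge\ d_\eps\int_\eps^1s(q)\,dq,
\quad\text{where}\quad
d_\eps\coloneqq\frac{B(\eps)-B(0)}{s(0)}-\frac{B(\eps)-\beta}{s(\eps)}.
\]
\end{proposition}

\section{The Improvement}\label{sec:main}

Full certification is \(M^F=x\). Bottom pooling, \(M^\eps\), equals
\[
m_\eps\coloneqq\frac1\eps\int_0^\eps x(q)\,dq
\]
on \([0,\eps]\) and equals \(x\) on \((\eps,1]\). Superscripts on \(R\) and \(K\) refer to these two classifications. In Whitmeyer's notation, \(L(0)\coloneqq\int_0^1s(q)\,dq/s(0)\).

\begin{theorem}[{\citealp[Theorem 4.1]{Whitmeyer2026}}]\label{thm:main}
Suppose \(A\coloneqq L(0)b'(x(0))x'(0)>0\). As \(\eps\downarrow0\),
\[
(R^\eps-K^\eps)-(R^F-K^F)\ \ge\ \frac A2\,\eps+o(\eps).
\]
In particular, there is \(\bar\eps>0\) such that \(R^\eps-K^\eps>R^F-K^F\) for all \(\eps\in(0,\bar\eps)\).
\end{theorem}

The factor \(1/2\) appears because the mean of a short pool lies about halfway up it. The second fraction in \(d_\eps\) is therefore about half the first.

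For an example, take \(x(q)=q\), \(b(m)=m\), and \(s(q)=1/(1+q)\). The schedule \(z(q)=q+q^2/2\) separates all types. The entry action is \(\eps(1+\eps)/2\), so the rebate is exactly \(\eps/2\). The bound \(d_\eps=\eps(1-\eps)/2\), which uses a single incentive constraint, misses only a second-order term.

\section{General Receiver Payoffs}\label{sec:posterior}

The rebate does not involve the receiver, so her payoff may depend on her whole posterior. Let \(V\) be a bounded Borel function of the posterior over quality, and let \(\mu_\eps\) be the distribution of quality in the pool. Keep the sender's side unchanged, and set
\[
R^F\coloneqq\int_0^1V(\delta_{x(q)})\,dq
\quad\text{and}\quad
R^\eps\coloneqq\eps V(\mu_\eps)+\int_\eps^1V(\delta_{x(q)})\,dq.
\]

\begin{proposition}[{\citealp[Proposition 5.1]{Whitmeyer2026}}]\label{prop:posterior}
If \(A>0\) and \(V\) is weakly continuous at \(\delta_{x(0)}\), the conclusions of Theorem~\ref{thm:main} hold.
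\end{proposition}

\section{Tournaments}\label{sec:tournaments}

The source of the prizes does not matter either. Let \(n\ge2\) senders with independent types compete for a prize \(v>0\), which goes to the highest label, with ties split equally. Now \(R\) is the expectation of \(r\) at the posterior mean of the winning label, and \(K=n\,\C(P)\), where \(P(q)\) is the expected prize of type \(q\)'s label.

\begin{proposition}[{\citealp[Proposition 7.1]{Whitmeyer2026}}]\label{prop:tournament}
In the tournament, \(R^\eps-K^\eps>R^F-K^F\) for all sufficiently small \(\eps>0\).
\end{proposition}

A pooled sender shares the prize when her \(n-1\) rivals are pooled, whereas the receiver is affected only when all \(n\) senders are. The extra factor of \(\eps\) decides the comparison, and the proof uses only that \(r\) is bounded and Borel.

\appendix

\section{Omitted Proofs}\label{app:proofs}

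\subsection{Proof of Lemma~\ref{lem:prelim}}

\begin{proof}
The bounded schedule \(z(t)=\int_0^tB'(u)/s(u)\,du\) implements \(B\): the derivative of \(t\mapsto B(t)-z(t)s(q)\) is \(B'(t)[1-s(q)/s(t)]\), which is nonnegative for \(t<q\) and nonpositive for \(t>q\). Hence \(\C(B)<\infty\).

Now let \(z\) be any schedule implementing \(B\), and put \(\lambda\coloneqq\max B'/\min s\). Applying \eqref{eq:IC} in both directions gives \(|z(q)-z(t)|\le\lambda|q-t|\) for almost every pair. So for each \(q\) in a set \(E\) of full measure, this bound holds for a.e.\ \(t\). Given \(q<q'\) in \(E\), choose \(t\in(q,q')\) that works for both, to get \(|z(q)-z(q')|\le\lambda(q'-q)\). Thus \(z|_E\) extends to a continuous nonnegative function on \([0,1]\). The extension satisfies \eqref{eq:IC} at almost every pair and so, by continuity, at every pair.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rebate}}

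\begin{proof}
Let \(z\) implement \(B\). By Lemma~\ref{lem:prelim}, we may assume that \eqref{eq:IC} holds at every pair. Define \(d\) by \eqref{eq:d}, and let \(\hat z\) equal \(0\) on \([0,\eps]\) and \(z-d\) on \((\eps,1]\).

We check that \(\hat z\) implements \(B^\eps\). For \(t\ge\eps\), let
\[
g(q,t)\coloneqq B(t)-\beta-[z(t)-d]\,s(q)
\]
be type \(q\)'s gain from taking \(t\)'s rebated label instead of the default. By \eqref{eq:d}, \(g(\eps,\eps)=0\). By \eqref{eq:IC} for \(z\),
\begin{equation}\label{eq:old}
g(q,t)\le g(q,q)\qquad\text{for }q,t\ge\eps,
\end{equation}
so no type above the pool imitates another. Taking \(q=\eps\) in \eqref{eq:old} gives \([z(t)-d]s(\eps)\ge B(t)-\beta\ge0\). Hence \(\hat z\ge0\), and \(g\) is nondecreasing in its first argument. Together with \eqref{eq:old}, this yields, for \(q\le\eps\le t\),
\[
g(q,t)\ \le\ g(\eps,t)\ \le\ g(\eps,\eps)=0\ \le\ g(t,\eps)\ \le\ g(t,t).
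\]
The left half says that no pooled type wants to leave the default, and the right half that no higher type wants to take it. So \(\hat z\) implements \(B^\eps\).

Since type \(0\) does not imitate type \(\eps\) under \(z\), and \(z(0)\ge0\), we have \(z(\eps)\ge[B(\eps)-B(0)]/s(0)\). That is, \(d\ge d_\eps\). Therefore,
\[
\C(B^\eps)\ \le\ \int_\eps^1[z(q)-d]\,s(q)\,dq\ \le\ \int_0^1z(q)s(q)\,dq-d_\eps\int_\eps^1s(q)\,dq.
\]
Take the infimum over \(z\), which is finite by Lemma~\ref{lem:prelim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take \(B=b\circ x\) and \(\beta=b(m_\eps)\le B(\eps)\), so that \(K^F=\C(B)\) and \(K^\eps=\C(B^\eps)\). Averaging \(x(q)=x(0)+x'(0)q+o(q)\) over \([0,\eps]\) gives \(m_\eps=x(0)+x'(0)\eps/2+o(\eps)\). Hence
\[
B(\eps)-B(0)=B'(0)\eps+o(\eps)
\quad\text{and}\quad
B(\eps)-\beta=\tfrac12B'(0)\eps+o(\eps).
\]
As \(s\) is continuous, \(d_\eps=B'(0)\eps/(2s(0))+o(\eps)\), and Proposition~\ref{prop:rebate} gives
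\begin{equation}\label{eq:saving}
K^F-K^\eps\ \ge\ \frac A2\,\eps+o(\eps).
\end{equation}
On the receiver's side,
\[
R^F-R^\eps=\int_0^\eps\left[r(x(q))-r(m_\eps)\right]dq=o(\eps),
\]
because \(x(q)\) and \(m_\eps\) lie in \([x(0),x(\eps)]\) and \(r\) is continuous at \(x(0)\). Subtract this from \eqref{eq:saving}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:posterior}}

\begin{proof}
Inequality \eqref{eq:saving} is unchanged, and \(R^F-R^\eps=\int_0^\eps[V(\delta_{x(q)})-V(\mu_\eps)]\,dq\). Each posterior in the integrand is supported in \([x(0),x(\eps)]\), so it lies within Prokhorov distance \(x(\eps)-x(0)\) of \(\delta_{x(0)}\). The integrand therefore tends to zero uniformly, and \(R^F-R^\eps=o(\eps)\).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tournament}}

\begin{proof}
Under full certification, the expected prize is \(B(q)=vq^{n-1}\). Pooling leaves it unchanged above \(\eps\) and replaces it by \(\beta=v\eps^{n-1}/n\) on \([0,\eps]\). By Proposition~\ref{prop:rebate},
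\[
K^F-K^\eps\ \ge\ v\eps^{n-1}\left[\frac n{s(0)}-\frac{n-1}{s(\eps)}\right]\int_\eps^1s(q)\,dq
=\left[vL(0)+o(1)\right]\eps^{n-1}.
\]
The winning label changes only if all \(n\) types lie in \([0,\eps]\), so \(|R^F-R^\eps|\le2\eps^n\sup|r|\). Since \(vL(0)>0\), the saving exceeds the loss for all small \(\eps\).
\end{proof}

\end{document}
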